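\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{defi}[tm]{Definition}
\numberwithin{equation}{section}

\newcommand\n{\noindent}
\newcommand\rat{{\mathbb Q}}
\newcommand\comp{{\mathbb C}}
\newcommand\real{{\mathbb R}}
\newcommand\zed{{\mathbb Z}}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\e{\varepsilon}
\newcommand\tn{\tilde\nu}
\newcommand\ov{\overline}
\newcommand\dbar{\bar\partial}
\newcommand\one{{\bf 1}}
\newcommand\fine{{\hspace*{\fill}$\Box$}\medskip}

\title{A lower bound for the height of normal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
A Hodge class on a variety fibered over a curve has a normal function, whose height is the self-intersection of the global Green--Griffiths invariant of the class. We prove an analogue of Lang's height conjecture for normal functions. Fix a polarized integral variation of Hodge structure of weight $-1$ on a curve, with no unitary factor. Then a normal function on a cover of degree $D$ and of bounded gonality is either torsion of bounded order, or has height at least $cD$. The Hodge numbers and the degenerations are arbitrary, and the normal function need not come from a cycle. In a final section, we deduce a gap for the self-intersection of Hodge classes on base changes of Lefschetz pencils, and we extend the theorem of Hindry and Silverman to all odd symmetric powers of elliptic curves.
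\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{gg}, Green and Griffiths have recast the Hodge Conjecture (HC) as a problem about the normal function of a middle dimensional primitive Hodge class $\zeta$; see also \cite{bfnp}. In \cite{dcm}, de Cataldo and Migliorini have described the topological part of this normal function as a class $s(\zeta)$ in a first intersection cohomology group, and have shown that $s(\zeta)$ vanishes only if $\zeta$ does. The construction of $s(\zeta)$ is linear, and it does not see that $\zeta$ is integral, i.e.\ that the normal function takes values in a family of tori. For divisors, one exploits this fact by means of Jacobi inversion and of theta functions. In higher codimension both tools are missing.

In this paper, we show that integrality and the Hodge condition, taken together, force a nonzero invariant to be large. Let $V$ be a polarized integral variation of Hodge structure of weight $-1$ on a curve $B$, with no unitary factor. We prove (Theorem \ref{main}) that for every $\gamma$ there are $c>0$ and $n_0\geq 1$ such that, if $f:C\to B$ is a finite cover with $C$ of gonality at most $\gamma$ and $\nu$ is a normal function for $f^*V$, then
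$$
n_0\,\nu=0 \qquad\mbox{or}\qquad h(\nu)\;\geq\; c\,\deg f .
$$
Here $h(\nu)$ is the height; for the normal function of a Hodge class it equals $|s(\zeta)^2|$. The order of growth is optimal. The result applies to every Lefschetz pencil with odd dimensional fibers (Corollary \ref{pencil}). Applied to a modular curve, it gives a bound that is uniform over all non-isotrivial elliptic curves (Corollary \ref{kuga}).

For points of elliptic curves over function fields, a bound of this type is the theorem of Hindry and Silverman \cite{hs}, which answers a conjecture of Lang. It has recently been extended to abelian varieties by Looper and Yap \cite{ly}, and then, with explicit constants, by Gao and Gu \cite{gaogu}. The constants in \cite{ly} depend only on the dimension and on the gonality, so that for abelian varieties their result is stronger than ours. We know of no earlier bound of this type for intermediate Jacobians that are not abelian varieties. These tori need not carry an ample line bundle, and a different method is needed.

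The proof sets two estimates against each other. If the gonality is bounded and the height is small, then a bounded multiple of $\nu$ is close to zero on a fixed proportion of $C$ (Proposition \ref{often}). On the other hand, the zero section is negative along horizontal curves, so that a nonzero normal function of small height is seldom close to zero (Proposition \ref{seldom}). The main difficulty is at the cusps, where the lattice degenerates and $\nu$ could leave the zero section at almost no cost in height. Proposition \ref{energy} rules this out.

Three ideas are borrowed. That a section of small height is nearly flat is the starting point of \cite{cghx}. The use of spectral geometry to play gonality against monodromy is in \cite{ehk}. Lemma \ref{lelong} is a variant of Lelong's monotonicity formula.

We do not prove the existence of singularities of normal functions, nor any new case of the HC; see Remark \ref{limits}.

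\S\ref{prel} collects the Hodge theory we use. \S\ref{cusps} contains the estimate at the cusps, \S\ref{height} the proof of the theorem and \S\ref{appl} the applications.

\section{Hodge-theoretic preliminaries}
\label{prel}

\subsection{Set-up}
\label{setup}
Let:

- $\ov B$ be a compact connected Riemann surface, $\Sigma\subseteq \ov B$ a finite set and $B=\ov B\setminus\Sigma$;

- $V=(V_\zed,F,Q)$ be a nonzero polarized variation of Hodge structure of weight $-1$ on $B$, with $V_\zed$ torsion free and Hodge norm $\|\cdot\|$;

- $f:\ov C\to\ov B$ be a nonconstant map of degree $D$ from a compact connected Riemann surface, and $C=f^{-1}(B)$.

\smallskip\n
We assume throughout that $V$ has {\em no unitary factor}: the local system $V_\comp$ has no nonzero unitary local subsystem. Objects on $B$ are pulled back to $C$ with no change of notation.

A {\em normal function} on $C$ is a holomorphic horizontal section $\nu$ of $V_\comp/(F^0+V_\zed)$. We identify this family of tori with $V_\real/V_\zed$. We write $\|\nu\|$ for the distance from $\nu$ to zero, and $\tn$ for a local lift of $\nu$ to $V_\real$. The form $\nabla\tn$ does not depend on the lift. The two conditions on $\nu$ say that $\nabla^{0,1}\tn$ has values in $F^0$ and that $\nabla^{1,0}\tn$ has values in $F^{-1}$. Since $\nabla \tn$ is real, they amount to
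\begin{equation}\label{alpha}
\nabla\tn=\alpha+\ov\alpha,\qquad \alpha \mbox{ a $(1,0)$-form with values in } V^{-1,0}.
\end{equation}

\begin{defi}
The \underline{height} of $\nu$ is $h(\nu):=\int_C\|\nabla\tn\|^2\in[0,\infty]$.
\end{defi}

No metric on $C$ is needed here. Up to normalization, $h(\nu)$ is the integral of the Betti form of $\nu$ (cf.\ \cite{gz}). We write $h=h(\nu)$ and, since we seek a lower bound, we assume $h<\infty$. We shall not need admissibility.

\begin{rmk}\label{extend}{\rm
A normal function of finite height defined off finitely many points of $C$ extends to $C$. In fact, the closed $L^2$ form $\nabla\tn$ has no period around such a point. Hence $\tn$ is single valued there, and its image in $V/F^0$ is holomorphic and square integrable.}
\end{rmk}

The statement to be proved is unaffected if we enlarge $\Sigma$. We may also replace $B$ by a fixed finite \'etale cover and $C$ by a component of the fiber product, since height, degree and gonality increase by at most a bounded factor and the degree decreases by at most one. No unitary factor is created: if a subgroup of finite index of the monodromy group is bounded on a subspace, then the whole group is bounded on the span of its translates. We may therefore assume that:

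- the local monodromies are unipotent, and their logarithms satisfy $N^{j+1}=0$ for a fixed $j\geq1$;

- $B$ is hyperbolic and carries a holomorphic function $t$ with $dt$ nowhere zero;

- the Higgs field $\Theta$ has constant rank on each ${\rm Gr}^p_F$ over $B$.

\smallskip
Near each cusp we use a coordinate $e^{2\pi i\tau}$, $\tau=x+iy$. We extend $y$ to a smooth function $B\to[1,\infty)$. We fix an area form $\omega$ on $B$ which equals $dx\wedge dy/y^2$ for large $y$, and we set $\vartheta=\omega^{1/2}$ and $|Z|=\int_Z\omega$. A product of the norms of two one-forms is viewed as an area density, with $|d\tau|^2=dx\wedge dy$. On $C$ we have $|\{y\geq Y\}|\lesssim D/Y$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $V$, on the choices made on $B$, and on the parameters shown as subscripts. They never depend on $f$ or on $\nu$.

By the Schwarz lemma for period maps, $\|\Theta\|\lesssim\vartheta$ \cite{sch}. It follows that the Hodge metric on $V/F^0$ has curvature $O(\omega)$ and that, for a local section $v$ of $V$,
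\begin{equation}\label{lip}
\big|\,d\|v\|\,\big|\;\lesssim\;\|\nabla v\|+\vartheta\,\|v\|.
\end{equation}

\subsection{The structure at a cusp}
\label{strings}
We recall the following facts from \cite{sch,cks}. Let $W$ be the weight filtration of $N$, centered at $0$. Up to an exponentially small error, $e^{-\tau N}F(\tau)$ equals $e^{i\delta}\tilde F$. Here $\tilde F$ and the shift of $W$ by $-1$ form an $\real$-split mixed Hodge structure polarized by $N$, and $\delta$ commutes with $N$ and satisfies $\delta W_k\subseteq W_{k-2}$. Let $H$ be the real grading of $W$ defined by $\tilde F$, and set
$$
g=y^{H/2}e^{-xN},\qquad F_\sharp=e^{iN}\tilde F .
$$
Then $g$ preserves $Q$ and $W$, and $F_\sharp$ is a Hodge structure polarized by $Q$, whose norm we denote by $|\cdot|$. Conjugation by $y^{H/2}$ takes $N$ to $N/y$ and $\delta$ to $O(1/y)$, so that
\begin{equation}\label{orbit}
g\,F(\tau)=F_\sharp+O(1/y),\qquad dg\cdot g^{-1}=O(\vartheta),\qquad \|v\|\asymp|gv| .
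\end{equation}
Since $W$ is rational and $g$ acts on ${\rm Gr}^W_k$ as $y^{k/2}$, we have
\begin{equation}\label{sep}
|gv \bmod W_{-i}|\;\gtrsim\; y^{(1-i)/2}\qquad\mbox{for } v\in V_\zed\setminus W_{-i}.
\end{equation}
In particular, in the norm
$$\|v\|_*:=y^{j/2}\,\|v\|$$
the nonzero lattice vectors are bounded below, uniformly on $B$. We also note that local sections of the canonical extension of $V$ have Hodge norm $O(y^{j/2})$.

Let $P_l=\ker N^{l+1}\cap\ker(H-l)$. It is a real Hodge structure of weight $l-1$. A basis of $\bigoplus_l P_l\otimes\comp$ made of vectors $e$ of pure type $(p,q)$ splits $V_\comp$ into {\em strings} $\langle e,Ne,\ldots,N^le\rangle$. A string can be identified with the forms of degree $l$ in $X_1,X_2$, where $X_1^{l-k}X_2^k$ has weight $l-2k$. It is a sum of Hodge lines for $F_\sharp$: the vector
\begin{equation}\label{kraw}
(X_1+iX_2)^k(X_1-iX_2)^{l-k}=X_1^l+i(2k-l)X_1^{l-1}X_2+\cdots
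\end{equation}
has type $(p-l+k,\,q-k)$. The form $Q$ pairs the strings of type $(l,p,q)$ only with those of type $(l,q,p)$.

We call {\em Tate} the strings with $l=1$ and $p=q=0$. Let $P_T\subseteq P_1$ be the space of real vectors of type $(0,0)$. Let $A=V^{-1,0}_\sharp$, and write $A=A_T\oplus A'$, where $A_T$ lies in the Tate strings and $A'$ in the other ones. For $e\in P_T$, the vectors $e+iNe$ span $\ov{A_T}$.

\begin{lm}\label{linalg}
{\rm (i)} $A\oplus\ov A$ injects into $V_\comp/W_{-2}$.

\n{\rm (ii)} $A'\oplus\ov{A'}$ injects into $V_\comp/W_{-1}$.

\n{\rm (iii)} A string with $l=1$ which is not Tate meets at most one of $A$ and $\ov A$.
\end{lm}
{\em Proof.} We argue string by string. If only one of $A$, $\ov A$ meets the string, it does so in a line, which by (\ref{kraw}) has a nonzero component of weight $l\geq0$. If both do, then $l\geq 1$, and $l=1$ only for a Tate string. The two lines correspond to consecutive values of $k$, so that their components in weights $l$ and $l-2$ are independent. \fine

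\subsection{Two consequences of the absence of unitary factors}
We use the same letters for the Hodge bundles and for their canonical extensions to $\ov B$. Fix a smooth area form $\omega_0$ on $\ov B$.

\begin{lm}\label{filt}
There are subbundles $0=E_0\subset E_1\subset\cdots\subset E_m=F^0$ on $\ov B$, smooth metrics on the $E_k^\vee$ and $\e_0>0$ such that each $k\geq1$ is of one of the following two kinds.

\n{\rm (a)} For every $f$ and every local holomorphic section $\xi$ of $f^*E_k^\vee$, we have $dd^c\log|\xi|\geq\e_0\,\omega_0$ at the points where $\xi\neq0$ and $|\xi_{|E_{k-1}}|\leq\e_0|\xi|$.

\n{\rm (b)} $E_{k-1}\subseteq F^1$ and, over $B$, the bundle $E_k$ is spanned by the sections of $E_{k-1}$ and by their derivatives.
\end{lm}
{\em Proof.} For $p\geq0$, insert between $F^{p+1}$ and $F^p$ the saturation $G^p$ of $F^{p+1}+\nabla F^{p+1}$, and discard repetitions. The steps $F^{p+1}\subset G^p$ are of kind (b).

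The quotient $F^p/G^p$ is dual to the kernel of $\Theta$ on ${\rm Gr}_F^{-1-p}$. A nonzero subbundle of $\ker\Theta$ has degree $\leq0$, and if the degree is zero it is a unitary local subsystem \cite{si,zuo}. Hence all nonzero quotient bundles of $F^p/G^p$ have positive degree. It follows that $F^p/G^p$ is ample \cite{ha}, so that its dual has a Griffiths negative metric \cite{cf}. Choose a smooth splitting of
$$0\to(F^p/G^p)^\vee\to (F^p)^\vee\to (G^p)^\vee\to0,$$
and multiply a metric on the quotient by a large constant. The second fundamental form becomes small, so that the curvature of $(F^p)^\vee$ is negative on the vectors of the subbundle. By compactness, it is negative on a conical neighborhood of it. This is (a). \fine

\begin{lm}\label{nomeasure}
The monodromy group $\Gamma$ preserves no probability measure on the projective space of a fiber of $V_\real$.
\end{lm}
{\em Proof.} By Furstenberg's lemma \cite[3.2.2]{zi}, a group preserving such a measure is either relatively compact in the projective group, or has a subgroup of finite index which preserves a proper subspace of positive measure. By iterating, we would find $\Gamma'\subseteq\Gamma$ of finite index and a $\Gamma'$-stable subspace $U\neq0$ such that $\Gamma'$ is relatively compact in $PGL(U)$. An irreducible subrepresentation $U_1\subseteq U_\comp$ underlies a polarized complex variation of Hodge structure \cite[1.13]{de}, so that its determinant has absolute value one. Then $\Gamma'$ is bounded on $U_1$, and $V$ has a unitary factor. \fine

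\section{The energy near the zero section}
\label{cusps}

The distance of $\nu$ from zero has to be measured in the norm $\|\cdot\|_*$, which is unbounded with respect to the Hodge norm. The following estimate compensates for this. It holds for all covers, with no bound on the gonality.

\begin{pr}\label{energy}
There is $r_0>0$ such that the nonzero lattice vectors satisfy $\|v\|_*>6r_0$ and such that, for every $\e>0$,
$$
\int_{\|\nu\|_*\leq 2r_0}y^j\,\|\alpha\|^2\;\leq\;\e D+O_\e(h).
$$
\end{pr}

The region where $y$ is bounded contributes $O(h)$, so that we work over one cusp, with $y$ large. By (\ref{orbit}), we can write
\begin{equation}\label{split}
g\alpha=\alpha_T+\alpha'+O(\|\alpha\|/y),
\end{equation}
where $\alpha_T$ and $\alpha'$ have values in $A_T$ and $A'$. We first bound $\alpha_T$, and then the whole of $\alpha$.

\subsection{Stokes' formula}
For $T>2Y$, let $\chi=\chi(y)$ be a smooth function which vanishes for $y\leq Y$, increases to $1$ on $[Y,2Y]$, decreases to $0$ on $[T,2T]$, is constant elsewhere, and satisfies $|\chi'|\lesssim1/y$. Let $\lambda$ be a one-form on $\{y\geq Y\}\subseteq C$ with
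$$|\lambda|\leq\Lambda(y)\sqrt y\,\|\alpha\|+\mu\,|d\tau|+O(\vartheta),$$
where $\mu$ is a constant, $\Lambda$ is bounded, and $\Lambda\leq\Lambda_0$ on $[Y,2Y]$. Then
\begin{equation}\label{stokes}
\limsup_{T\to\infty}\Big|\int\chi\,d\lambda\Big|\;\lesssim\;\Lambda_0\sqrt{Dh}+(\mu+1/Y)\,D .
\end{equation}
In fact, the integral equals $-\int d\chi\wedge\lambda$, and $\int|d\tau|^2/y=D\log2$ on each of the two shells where $d\chi\neq0$. We apply the Cauchy--Schwarz inequality to the first term of $|\lambda|$. Its contribution on the outer shell tends to zero because $h<\infty$.

Fix a smooth nonincreasing function $\psi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\subsection{The Tate strings}
The rational subspace $K=\ker N\cap W_{-1}=\bigoplus_{l\geq1}N^lP_l$ is fixed by the local monodromy. The functions $a_e=Q(e,\tn)$, $e\in K$, define a single valued map $a$ to the quotient of $K_\real^\vee$ by the image of $V_\zed$. Where $a$ is near zero we identify it with its small representative. We write $a=(a_T,a')$ according to $K_\real=NP_T\oplus K'$, where $K'$ comes from the strings which are not Tate, and $|a|=\max(|a_T|,|a'|)$.

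For $e\in N^lP_l$ we have $da_e=y^{-l/2}Q(e,g\alpha+g\ov\alpha)$. Hence
\begin{equation}\label{da}
|da|\lesssim\|\alpha\|/\sqrt y .
\end{equation}
Moreover, by (\ref{split}) and Lemma \ref{linalg}.(iii), $K'_\comp$ has a basis of vectors $e$ such that
\begin{equation}\label{nearhol}
\partial a_e=O(\|\alpha\|/y)\qquad\mbox{or}\qquad\dbar a_e=O(\|\alpha\|/y).
\end{equation}

\begin{lm}\label{tate}
For $\rho$ small and $Y$ large,
$$
\int_{y\geq2Y,\ |a|\leq\rho}\frac{y\,|\alpha_T|^2}{1+y^2|a_T|^2}\;\lesssim\;(\rho+1/Y)\,D+O_\rho(h).
$$
\end{lm}
{\em Proof.} Fix a basis $(e_k)$ of $P_T$, and use the coordinates $a_T=(Q(Ne_k,\tn))_k$ with their Euclidean norm. On $\{|a|<3\rho\}$ we use lifts $\tn$ inducing the small representative of $a$, and we set
$$z=\big(Q(e_k+\tau Ne_k,\tn)\big)_k,\qquad\mbox{so that}\quad{\rm Im}\,z=y\,a_T.$$
A change of lift adds a real constant to $z$, so that $dz$ is well defined. We have $dz=\beta+a_T\,d\tau$, where $\beta_k=\sqrt y\;Q(e_k+iNe_k,\,g\alpha+g\ov\alpha)$. By (\ref{split}),
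\begin{equation}\label{beta}
|\beta|\lesssim\sqrt y\,\|\alpha\|,\qquad|\beta^{0,1}|\lesssim\|\alpha\|/\sqrt y,\qquad
\sqrt y\,|\alpha_T|\lesssim|\beta^{1,0}|+\|\alpha\|/\sqrt y .
\end{equation}

For a real vector $s$, set $\langle s\rangle=(1+|s|^2)^{1/2}$ and $\Phi(s)=s/(1+\langle s\rangle)$. The Jacobian matrix $M$ of $\Phi$ is symmetric, with eigenvalues between $1/(2\langle s\rangle^2)$ and $1$. Also, $s\cdot\Phi(s)=|s|+O(1)$. Let $\psi_1=\psi(|a_T|/\rho)$, $\psi_2=\psi(|a'|/\rho)$ and
$$
\lambda=-\psi_1\psi_2\;\Phi({\rm Im}\,z)\cdot d\,{\rm Re}\,z .
$$
Viewing $M$ as a Hermitian form, we have
\begin{equation}\label{dl}
d\lambda=\psi_1\psi_2\,\big(M(\partial z)-M(\dbar z)\big)-d(\psi_1\psi_2)\wedge\Phi({\rm Im}\,z)\cdot d\,{\rm Re}\,z .
\end{equation}
By (\ref{beta}), and since $|a_T|\,|d\tau|/\langle ya_T\rangle\leq\vartheta$,
$$
M(\dbar z)\lesssim\|\alpha\|^2,\qquad
\frac{y\,|\alpha_T|^2}{1+y^2|a_T|^2}\;\lesssim\;M(\partial z)+\vartheta^2+\|\alpha\|^2 .
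$$
Next, $\Phi({\rm Im}\,z)\cdot d\,{\rm Re}\,z=|a_T|\,dx+O(\sqrt y\|\alpha\|+\vartheta)$. Hence (\ref{stokes}) applies to $\lambda$, with $\Lambda\lesssim1$ and $\mu\lesssim\rho$, and we note that $\sqrt{Dh}\leq\rho D+h/\rho$. By (\ref{da}), the last term of (\ref{dl}) is
$$-|a_T|\,d(\psi_1\psi_2)\wedge dx+O(\vartheta^2)+O_\rho(\|\alpha\|^2).$$
It remains to bound the integral of $\chi\,|a_T|\,d(\psi_1\psi_2)\wedge dx$, uniformly in $T$.

Let $\Xi$ be the compactly supported function of $a_T$ with $d\,\Xi=|a_T|\,d\psi_1$. Then $|\Xi|\leq2\rho$ and
$$
|a_T|\,d(\psi_1\psi_2)=d(\Xi\psi_2)+(|a_T|\psi_1-\Xi)\,d\psi_2 .
$$
The first summand contributes $-\int\Xi\psi_2\,d\chi\wedge dx=O(\rho D)$. The second one is a sum of terms $G(a)\,da_e$, with $G$ Lipschitz and compactly supported, and $e$ as in (\ref{nearhol}). By (\ref{nearhol}),
$$da_e\wedge dx=\pm i\,da_e\wedge dy+O(\|\alpha\|\vartheta),$$
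and the error is $O(\vartheta^2)+O_\rho(\|\alpha\|^2)$ after multiplication by $G$. Finally, let $\tilde\chi(y)=\int_0^y\chi\leq y$. The form $\tilde\chi\,G\,da_e$ vanishes for $y\leq Y$ and is $O_{\rho,T}(\|\alpha\|)$. As in the proof of (\ref{stokes}), it gives no boundary term at infinity. By (\ref{da}),
$$
\Big|\int\chi\,G\,da_e\wedge dy\Big|=\Big|\int\tilde\chi\;dG\wedge da_e\Big|=O_\rho(h).
$$
We conclude by letting $T\to\infty$. \fine

\subsection{A monotonicity formula}
For $i=1,2$, let $v_i$ be a shortest vector among the classes $g\tn \bmod W_{-i}$, as $\tn$ ranges over the lifts of $\nu$. Clearly, $|v_1|\leq|v_2|\lesssim\|\nu\|$. Set
$$R_1=\rho_0,\qquad R_2=\rho_0\,y^{-1/2}.$$
By (\ref{sep}), we can fix $\rho_0>0$ so that $v_i$ is unique and smooth on $\{|v_i|<3R_i\}$. There, by (\ref{orbit}),
\begin{equation}\label{dv}
dv_i=(g\alpha+g\ov\alpha)\bmod W_{-i}\;+\;O(\vartheta\,|v_i|).
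\end{equation}
Set $b_1=|\alpha_T|$ and $b_2=0$.

\begin{lm}\label{lelong}
Let $r(y)$ be a smooth function with $y^{-j/2}\lesssim r\leq R_i$ and $|dr|\lesssim\vartheta r$. For large $y$, there is a one-form $\lambda$ with $|\lambda|\lesssim\|\alpha\|/r+\vartheta$ and
$$
\one_{|v_i|\leq r}\,\frac{\|\alpha\|^2}{r^2}\;\lesssim\;d\lambda+
O\Big(\frac{\|\alpha\|^2}{R_i^2}+\frac{b_i^2}{(|v_i|+r)^2}+\vartheta^2\Big)\,\one_{|v_i|\leq2R_i}.
$$
\end{lm}
{\em Proof.} Let $A_1=A'$ and $A_2=A$, and let $\pi$ be the projection of $V_\comp/W_{-i}$ onto its quotient by the image of $\ov{A_i}$. By Lemma \ref{linalg}, $\pi$ is injective on the real vectors and on $A_i$. Set $w=\pi(v_i)/r$, so that $1+|w|\asymp(|v_i|+r)/r$. By (\ref{split}) and (\ref{dv}),
$$
|dw|\lesssim\frac{\|\alpha\|}r+\vartheta|w|,\qquad
|\dbar w|\lesssim\frac{\|\alpha\|/y+b_i}{r}+\vartheta|w|,\qquad
\frac{\|\alpha\|}r\lesssim|\partial w|+\frac{b_i}r+\vartheta|w| .
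$$
Let $\kappa=1/(2j)$ and $G(w)=\log(1+|w|^2)+(1+|w|^2)^{-\kappa}$. A direct computation shows that $|dG|\lesssim1/(1+|w|)$ and that the Levi form $L$ of $G$ has eigenvalues between $\kappa^2(1+|w|^2)^{-1-\kappa}$ and $(1+|w|^2)^{-1}$. We take
$$
\lambda=\psi(|v_i|/R_i)\;w^*d^cG .
$$
We have $|w^*d^cG|\lesssim\|\alpha\|/(|v_i|+r)+\vartheta$, which gives the bound on $\lambda$. It also shows that the term of $d\lambda$ where the cutoff is differentiated is $O(\|\alpha\|^2/R_i^2+\vartheta^2)$. Up to a positive factor, $w^*dd^cG=L(\partial w)-L(\dbar w)$. For some constant $c>0$, this is at least
$$
\Big(c\,(1+|w|^2)^{-\kappa}-O(y^{-2})\Big)\frac{\|\alpha\|^2}{(|v_i|+r)^2}\;-\;O\Big(\frac{b_i^2}{(|v_i|+r)^2}+\vartheta^2\Big).
$$
On the support of $\lambda$ we have $1+|w|^2\lesssim y^j$, hence $(1+|w|^2)^{-\kappa}\gtrsim y^{-1/2}$. The term $O(y^{-2})$ is thus absorbed for large $y$. Since $|w|\lesssim1$ where $|v_i|\leq r$, the lemma follows. \fine

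\subsection{Proof of Proposition \ref{energy}}
Fix $\rho$ small and $Y\gg\rho^{-2}$. Since $K\subseteq W_{-1}$ is orthogonal to $W_0$, we have $|a|\lesssim|v_1|/\sqrt y$. Hence, on $\{y\geq2Y,\ |v_1|\leq2R_1\}$,
$$
|a|\leq\rho,\qquad\frac1{(|v_1|+y^{-1/2})^2}\;\lesssim\;\frac y{1+y^2|a_T|^2}.
$$
Apply Lemma \ref{lelong} with $i=1$ and $r=2R_2$. We integrate by means of (\ref{stokes}), with $2Y$ in place of $Y$, and we bound the term with $b_1$ by Lemma \ref{tate}. This gives
\begin{equation}\label{step1}
\int_{y\geq4Y,\ |v_1|\leq2R_2}y\,\|\alpha\|^2\;\lesssim\;\rho D+O_\rho(h).
\end{equation}
Now apply Lemma \ref{lelong} with $i=2$ and $r=\rho_0(y^{-j/2}+\eta\,y^{-1/2})/2$, where $0<\eta\leq1$. In (\ref{stokes}), with $4Y$ in place of $Y$, the function $\Lambda$ is bounded because $\eta>0$, and $\Lambda_0=O_Y(1)$ independently of $\eta$. Since $|v_1|\leq|v_2|$, the integral of $\|\alpha\|^2/R_2^2$ over $\{|v_2|\leq2R_2\}$ is bounded by (\ref{step1}). Letting $\eta\to0$, we obtain
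$$
\int_{y\geq8Y,\ |v_2|\leq\rho_0y^{-j/2}/2}y^j\,\|\alpha\|^2\;\lesssim\;\rho D+O_{\rho,Y}(h+\sqrt{Dh}).
$$
If $r_0$ is small, independently of $\rho$ and $Y$, then $\|\nu\|_*\leq2r_0$ implies $|v_2|\leq\rho_0y^{-j/2}/2$. The region $y\leq8Y$ contributes $O_Y(h)$. As $\rho$ is arbitrarily small, we are done. \fine

\section{The height of a normal function}
\label{height}

\subsection{A nonzero normal function is seldom small}

\begin{pr}\label{seldom}
Let $\Delta\subseteq B$ be a closed disk. For every $\delta>0$ there is $\rho>0$ such that, for every $f$ and every normal function $\nu\neq0$,
$$
\big|\,f^{-1}(\Delta)\cap\{\|\nu\|<\rho\}\,\big|\;\leq\;\delta D+O_{\Delta,\delta}(h).
$$
\end{pr}
{\em Proof.} On $\Omega=\{\|\nu\|_*<3r_0\}$ there is a unique small lift $\tn$. Its image in $V/F^0$ is a holomorphic section, with isolated zeros because $\nu\neq0$. Fix $r\leq r_0$, to be chosen below. With the notation of Lemma \ref{filt}, let $\xi_k$ be the holomorphic section $Q(\cdot,\tn)/r$ of $E_k^\vee$. Let $\xi=\xi_{m+1}$ be the image of $\tn/r$ in $V/F^0$, with the Hermitian norm $|\xi|=\|\tn\|_*/r$. Sections of $E_k$ have Hodge norm $O(y^{j/2})$, so that, after scaling the metrics by constants, we have $|\xi_k|\leq|\xi|$ for all $k$. All these metrics have curvature $O(\omega)$. On $\{y\leq Y\}$ we have $|\xi_m|\gtrsim_Y|\xi|$.

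Let $\varphi$ be a smooth, concave and nondecreasing function, with $\varphi(s)=s$ for $s\leq0$, and constant for $s\geq1$. Set
$$
\Psi_k=2^k\log|\xi_k|,\qquad\Psi=\varphi\Big(\max_{1\leq k\leq m+1}\Psi_k\Big).
$$
Where $|\xi|\geq1$ the maximum is $\Psi_{m+1}$. Hence $\Psi$ is constant where $|\xi|\geq2$, and we extend it by this constant to $C$. On $\{1<|\xi|<2\}$ we have, by (\ref{lip}),
\begin{equation}\label{layer}
dd^c\Psi\geq-O(\omega+y^j\|\alpha\|^2/r^2).
\end{equation}
On $\{|\xi|\leq1\}$, the singular part of $dd^c\Psi$ is nonnegative, and almost everywhere
\begin{equation}\label{kato}
dd^c\Psi\;\geq\;dd^c\Psi_k\;\geq\;-O(\omega),
\end{equation}
where $k$ is an index at which the maximum is attained. Thus $\Psi$ is bounded above and, by Proposition \ref{energy}, the negative part of $dd^c\Psi$ has finite mass. By the removable singularity theorem for subharmonic functions, $\Psi$ extends to $\ov C$ with nonnegative masses at the added points. Therefore
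\begin{equation}\label{total}
\int_Cdd^c\Psi\leq0 .
\end{equation}

Let $Y$ be large, and let $\e\leq\e_0$ be small in terms of $Y$. Consider a point with $y\leq Y$ and $0<|\xi|<\e$, and an index $k$ attaining the maximum there. Then
$$|\xi_{k-1}|\leq|\xi_k|^2\leq\e\,|\xi_k|,$$
where $\xi_0=0$. The case $k=m+1$ is excluded by $|\xi_m|\gtrsim_Y|\xi|$. If $k$ is of kind (a), then $dd^c\Psi\geq\e_0\omega_0$ at this point. If $k$ is of kind (b), then the point lies in
$$
Z_k=\{\,y\leq Y,\quad|\xi|<\e,\quad \xi_k\neq0,\quad|\xi_{k-1}|\leq|\xi_k|^2\,\}.
$$
We claim that
\begin{equation}\label{zk}
|Z_k|\;\lesssim_Y\;\e\,(D+h/r^2).
\end{equation}
It is enough to work over one of finitely many disks in $B$, with a holomorphic frame $(\sigma_i)$ of $E_{k-1}$ defined on a larger disk. Let $z_i=Q(\sigma_i,\tn)/r$. Since $\sigma_i$ lies in $F^1$, it is orthogonal to $\alpha$ and to $\ov\alpha$, so that $dz_i=Q(\nabla\sigma_i,\tn)/r$. By (b), and since $\e$ is small, on $Z_k$ we have $\sum|dz_i|^2\gtrsim_Y|\xi_k|^2\,\omega$. Omitting the $z_i$ that vanish identically, we get, almost everywhere on $Z_k$,
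$$
\sum|z_i|^{-3/2}|dz_i|^2\;\gtrsim_Y\;|\xi_k|^{-1}\,\omega\;\geq\;\omega/\e .
$$
On the other hand, if $z$ is holomorphic, then the Laplacian of $\phi=|z|^{1/2}$ is $|\nabla\phi|^2/\phi$. Integration by parts gives, for every compactly supported cutoff $\varsigma$,
$$\int\varsigma^2\,|z|^{-3/2}|dz|^2\lesssim\int|d\varsigma|^2\,|z|^{1/2}.$$
We take for $\varsigma$ the product of $\psi(|\xi|)$ with a cutoff on the larger disk. By (\ref{lip}), the right hand side is $O_Y(D+h/r^2)$ for $z=z_i$. This proves (\ref{zk}).

Let $Z$ be the union of $\{y>Y\}$, of $\{\e\leq|\xi|\leq2\}$ and of the $Z_k$. Off $Z$ we have $dd^c\Psi\geq0$, and $dd^c\Psi\geq\e_0\omega_0$ where, in addition, $|\xi|<\e$. By (\ref{layer}), (\ref{kato}) and (\ref{total}),
\begin{equation}\label{flux}
\big|\,f^{-1}(\Delta)\cap\{\|\nu\|_*<\e r\}\,\big|\;\lesssim_\Delta\;|Z|+r^{-2}\int_{\|\nu\|_*\leq2r_0}y^j\|\alpha\|^2 .
\end{equation}

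We now choose the parameters. Take $Y\geq1/\delta$, and then $\e$ so small that the right hand side of (\ref{zk}) is at most $\delta(D+h/r^2)$, implicit constant included. For the radii $r=r_0(\e/4)^s$, with $s$ an integer in $[0,1/\delta]$, the sets $\{\e r\leq\|\nu\|_*\leq2r\}$ are disjoint. One of them has area $O(\delta D)$, and we choose the corresponding $r$. It depends on $\nu$, but it is at least $r_1:=r_0(\e/4)^{1/\delta}$. Finally, we use Proposition \ref{energy} with $\delta r_1^2$ in place of its $\e$. The right hand side of (\ref{flux}) is then $O(\delta D)+O_\delta(h)$. Since $\|\cdot\|_*\asymp_\Delta\|\cdot\|$ on $\Delta$ and $\delta$ is arbitrary, the proposition follows. \fine

\subsection{On a curve of bounded gonality, a multiple is often small}
Fix $b\in B$ and finitely many smooth loops generating $\pi_1(B,b)$, with monodromies $T_i$. For $u$ in a small disk around $0\in\comp$, translate these loops by $u$ in the coordinate $t$. The base point $b_u$ sweeps a disk $\Delta$, over which we trivialize $V_\zed$. Let $du$ be the area measure on the disk, with total mass one.

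For almost every $u$, the translated loops miss the critical values of $f$. Their lifts define permutations of the fiber $C_u=f^{-1}(b_u)$, which we also denote by $T_i$. We view $C_u$ as a labelled graph, with an edge from $x$ to $T_ix$. By the Cauchy--Schwarz inequality and Fubini's theorem, the sum over the edges of $(\int_{\rm edge}|\beta|)^2$ has mean $O(\int_C|\beta|^2)$ in $u$, for every one-form $\beta$ on $C$. In particular, for every Lipschitz function $\chi$ on $\ov C$,
\begin{equation}\label{dir1}
\int\sum_{i,\,x\in C_u}|\chi(T_ix)-\chi(x)|^2\,du\;\lesssim\;\int_C|d\chi|^2,
\end{equation}
and, the distance being taken in the torus $V_\real/V_\zed$ at $b$,
\begin{equation}\label{dir2}
\int\sum_{i,\,x\in C_u}\|\nu(T_ix)-T_i\nu(x)\|^2\,du\;\lesssim\;h .
\end{equation}

For $S\subseteq C_u$, let $\partial S$ be the number of edges with exactly one end in $S$. We say that $S\neq\emptyset$ is {\em $\e$-F\o lner} if $\partial S\leq\e\,\#S$. Such a set has an $\e$-F\o lner connected component.

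\begin{lm}\label{rigid}
There is $\e_1>0$ with the following property. If $S$ is connected and $\e_1$-F\o lner, and $v:S\to V_\real$ satisfies $v(T_ix)=T_iv(x)$ along all edges of $S$, then $v=0$.
\end{lm}
{\em Proof.} If $v\neq0$, then $v$ is nowhere zero. The average of the Dirac masses at the lines $[v(x)]$ is a probability measure which each $T_i$ moves by at most $\partial S/\#S$ in total variation. If no $\e_1$ existed, a weak limit of such measures would contradict Lemma \ref{nomeasure}. \fine

\begin{lm}\label{folner}
For every $\gamma$ there are $M$ and $c_1>0$ with the following property. If $\ov C$ has gonality at most $\gamma$, then the maximal number of disjoint, connected, $\e_1$-F\o lner subsets of $C_u$ with at most $M$ elements has mean at least $c_1D$.
\end{lm}
{\em Proof.} We use \cite[Theorem 1.1]{gny}. It gives $c_0>0$ such that, for every finite non-atomic measure on the round sphere and every $k\geq1$, there are $k$ annuli $\{r\leq{\rm dist}(\cdot,o)<R\}$, each carrying at least the fraction $c_0/k$ of the mass, whose doubles $\{r/2\leq{\rm dist}(\cdot,o)<2R\}$ are disjoint. Each annulus has a Lipschitz cutoff with values in $[0,1]$, equal to $1$ on it and to $0$ off its double, with Dirichlet integral $O(1)$.

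Let $\Lambda$ be a large multiple of $\gamma$, and $M=16\Lambda/c_0$. If $D<\Lambda/c_0$, a component of $C_u$ is a set as required, and we are done. Otherwise, let $k=\lfloor c_0D/\Lambda\rfloor$. The measure $\mu(Z)=\int\#(Z\cap C_u)\,du$ on $C$ has mass $D$. Push it to the sphere by a map of degree at most $\gamma$, and pull back the cutoffs. We obtain $k$ functions $\chi$, with disjoint sets $\{\chi>0\}$, such that
$$\mu(\chi=1)\geq\Lambda,\qquad\int|d\chi|^2\lesssim\gamma.$$
At least half of them also satisfy $\mu(\chi>0)\leq2D/k\leq M/4$. Fix one of these.

Set $m(u)=(\sum_{x\in C_u}\chi(x)^2)^{1/2}$. Then $\int m^2\,du\geq\Lambda$, and $m$ has Dirichlet integral $O(\gamma)$. By the Poincar\'e inequality on the disk, $m$ has variance $O(\gamma)$. If $\Lambda/\gamma$ is large, then $m^2\geq\Lambda/8$ off a set of measure $1/4$. By Markov's inequality and (\ref{dir1}), off two more sets of measure $1/4$ we have
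$$
\#(C_u\cap\{\chi>0\})\leq M,\qquad\sum_{i,x}|\chi(T_ix)-\chi(x)|^2\lesssim\gamma .
$$
For the remaining $u$, the level sets $S_s=C_u\cap\{\chi^2>s\}$ satisfy
$$
\int_0^1\#S_s\,ds=m^2,\qquad\int_0^1\partial S_s\,ds=\sum_{i,x}|\chi(T_ix)^2-\chi(x)^2|\;\lesssim\;\sqrt\gamma\;m .
$$
If $\Lambda/\gamma$ is large, then one of them is $\e_1$-F\o lner, and we take a component of it. The mean number of disjoint sets so obtained is at least $k/8\geq c_0D/(16\Lambda)$. \fine

\begin{pr}\label{often}
For every $\gamma$ there are $n_0\geq1$ and $c_2>0$ such that, if $\ov C$ has gonality at most $\gamma$, then for every normal function $\nu$ and every $\rho>0$,
$$
\big|\,f^{-1}(\Delta)\cap\{\|n_0\nu\|<\rho\}\,\big|\;\geq\;c_2D-O_\gamma(h/\rho^2).
$$
\end{pr}
{\em Proof.} The sets $S$ in Lemma \ref{folner} fall into finitely many isomorphism classes of labelled graphs. For each class, consider the homomorphism of lattices which sends $v:S\to V_\zed$ to the collection of the $v(T_ix)-T_iv(x)$, indexed by the edges of $S$. It is injective by Lemma \ref{rigid}, so that it has a rational left inverse. Let $n_0$ be a common denominator for these inverses. Passing to the tori we find that, for every $x'\in S$,
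$$
\|n_0\nu(x')\|^2\;\lesssim_\gamma\;\sum_{{\rm edges\ of\ }S}\|\nu(T_ix)-T_i\nu(x)\|^2 .
$$
By (\ref{dir2}), the mean number of our disjoint sets $S$ which contain a point with $\|n_0\nu\|\geq\rho$ is $O_\gamma(h/\rho^2)$. Each of the other ones contains a point with $\|n_0\nu\|<\rho$. We conclude by Lemma \ref{folner}, since $\mu\lesssim\omega$. \fine

\subsection{The lower bound}

\begin{tm}\label{main}
Let $V$ be a polarized integral variation of Hodge structure of weight $-1$ on a smooth connected complex algebraic curve $B$, with no unitary factor. For every $\gamma\geq1$ there are $c>0$ and $n_0\geq1$, depending only on $V$ and $\gamma$, with the following property. Let $f:\ov C\to\ov B$ be a nonconstant map from a curve of gonality at most $\gamma$, and let $\nu$ be a normal function for $f^*V$ on a Zariski open subset of $f^{-1}(B)$. Then
$$
n_0\,\nu=0\qquad\mbox{or}\qquad h(\nu)\geq c\,\deg f .
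$$
\end{tm}
{\em Proof.} We may assume that $h<\infty$. By Remark \ref{extend} and the reductions in \S\ref{setup}, we are in the situation studied above. Take $n_0$ and $c_2$ from Proposition \ref{often}, and suppose that $n_0\nu\neq0$. Apply Proposition \ref{seldom} to $n_0\nu$, which has height $n_0^2h$, with $\delta=c_2/2$. For the resulting $\rho$, which depends only on $V$ and $\gamma$, the two propositions give
$$c_2D-O_\gamma(h)\;\leq\;c_2D/2+O_\gamma(h).$$
Hence $D\lesssim_\gamma h$. \fine

\begin{rmk}{\rm
The bound has the right order, because $h(f^*\nu_0)=h(\nu_0)\deg f$ for a normal function $\nu_0$ on $B$. Some hypothesis on $V$ is needed. If $V$ is the constant variation $H_1(E)$ of an elliptic curve $E$, then the identity map is a normal function on $\ov C=E$ whose height does not depend on $f$.}
\end{rmk}

\section{Relation with Hodge classes}
\label{appl}

\subsection{Hodge classes in intersection cohomology}
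The group $I\!H^1(\ov C,f^*V_\rat)$ is a polarized Hodge structure of weight $0$. It embeds in $H^1(C,f^*V_\rat)$, and we call a class {\em integral} if it comes from $H^1(C,f^*V_\zed)$.

\begin{cor}\label{ih}
In the situation of Theorem \ref{main}, every nonzero integral Hodge class $s\in I\!H^1(\ov C,f^*V_\rat)$ satisfies $|s^2|\geq c\,\deg f$.
\end{cor}
{\em Proof.} By Zucker's theorem \cite{zu}, the group, its Hodge decomposition and its cup product are computed by $L^2$ harmonic forms. The harmonic representative of a real class $s$ of type $(0,0)$ is a form $\alpha+\ov\alpha$ as in (\ref{alpha}), and $|s^2|$ is the square of its $L^2$ norm. Since $s$ is integral, this form is $\nabla\tn$ for a section $\nu$ of $V_\real/V_\zed$. Then $\nu$ is a normal function with $h(\nu)=|s^2|$. It is not torsion because $s\neq0$. \fine

\subsection{Lefschetz pencils}
Let $X$ be a projective manifold of dimension $2n$ with a Lefschetz pencil of hyperplane sections, singular over $\Sigma\subseteq\pn1$. Let $V$ be the vanishing cohomology, twisted by $\rat(n)$, and assume that $V\neq0$. As a lattice we take the orthogonal projection of the integral cohomology of the fibers.

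If $f:\ov C\to\pn1$ is unramified over $\Sigma$, then the pulled back family $X_f\to\ov C$ has a smooth total space. A class $\zeta\in H^{2n}(X_f,\zed)$ which vanishes on the smooth fibers has a Leray component $s(\zeta)\in I\!H^1(\ov C,f^*V_\rat)$. This is the analogue, over $\ov C$, of the global Green--Griffiths invariant of \cite{dcm}.

\begin{cor}\label{pencil}
There is $c>0$, depending only on the pencil and on the gonality of $\ov C$, such that every integral Hodge class $\zeta$ on $X_f$ which vanishes on the smooth fibers satisfies
$$s(\zeta)=0\qquad\mbox{or}\qquad|s(\zeta)^2|\geq c\,\deg f.$$
\end{cor}
{\em Proof.} By Picard--Lefschetz theory, $V_\comp$ is irreducible and its local monodromies are nontrivial transvections. Hence it has no unitary factor. The class $s(\zeta)$ is integral, and it is a Hodge class because the Leray spectral sequence is compatible with Hodge structures \cite{zu}. We apply Corollary \ref{ih}. \fine

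For example, let $F_0,F_1$ span a Lefschetz pencil of hypersurfaces of degree at least $3$ in $\pn{2n}$. Let $G_0,G_1$ be coprime binary forms of degree $D$ such that
$$X_f=\{G_0F_0+G_1F_1=0\}\subseteq\pn1\times\pn{2n}$$
is smooth. The orthogonal complement of the ambient classes in $H^{2n}(X_f,\rat)$ is isometric, up to sign, to $I\!H^1(\pn1,f^*V_\rat)$. Hence every nonzero integral Hodge class in this complement satisfies
$$|\zeta^2|\geq cD,$$
with $c$ independent of $G_0,G_1$. The Hodge condition is essential: the spheres joining two nodal fibers with the same vanishing cycle have square $\pm2$. The bound holds for every such hypersurface, including the isolated points of the Hodge loci. It is linear in the number of parameters, in the spirit of the tadpole conjectures discussed in \cite{gm}.

\subsection{Powers of elliptic curves}
Let ${\cal E}$ be a non-isotrivial elliptic curve over the function field of $\ov C$, with $j$-invariant $j_{\cal E}:\ov C\to\pn1$. For $k\geq1$, let $V_k={\rm Sym}^{2k-1}H^1({\cal E})(k)$. This variation receives the essential part of the Abel--Jacobi map on cycles of codimension $k$ in ${\cal E}^{2k-1}$. For $k\geq2$, its intermediate Jacobians are not of abelian type.

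\begin{cor}\label{kuga}
There are $c>0$ and $n_0\geq1$, depending only on $k$ and on the gonality of $\ov C$, such that every normal function $\nu$ for $V_k$ satisfies
$$n_0\,\nu=0\qquad\mbox{or}\qquad h(\nu)\geq c\,\deg j_{\cal E}.$$
\end{cor}
{\em Proof.} On a cover of $\ov C$ of degree $e\leq24$, the curve ${\cal E}$ acquires a level $3$ structure. It is then pulled back from the modular curve $Y(3)$ by a map of degree $e\deg j_{\cal E}/12$. The height is multiplied by $e$, and the gonality by at most $e$. On $Y(3)$, the local system $V_k\otimes\comp$ is irreducible and has nontrivial unipotent local monodromies. We apply Theorem \ref{main}. \fine

For $k=1$, this is Lang's conjecture over complex function fields for the stable height, as proved in \cite{hs} and, in terms of the gonality, in \cite{ly}.

\begin{rmk}\label{limits}{\rm
Theorem \ref{main} shows that Hodge classes obey, in every codimension, the kind of height gap known for divisors, whether or not they are algebraic. It does not produce cycles, and it leaves the existence of the singularities of \cite{gg} open. Also, the constant $c$ depends on $V$. A constant depending only on the rank of $V$ and on the gonality, as in \cite{ly}, would require uniformity as $V$ varies, which we have not proved.}
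\end{rmk}

\end{document}
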